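# A short proof that diversity is successively refinable on fading ISI channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dusad and Diggavi proved that the diversity–multiplexing tradeoff of a SISO, SIMO or MISO Rayleigh fading channel with intersymbol interference (ISI) is successively refinable. We give a short, self-contained proof. The messages are written as consecutive groups of binary digits of uncoded symbols, and each antenna sends a delayed copy of the same symbol stream. The only fact needed about the interference is that a product of nonzero polynomials is nonzero. The proof treats all three antenna configurations and any number of messages at once.

## 1. The theorem

Let $\min(M_t,M_r)=1$. A block of length $T$ is sent over the channel

$$y[j]=\sum_{l=0}^{\nu}H_l\,x[j-l]+z[j],\qquad 0\le j<T,$$

where $H_l\in\mathbb C^{M_r\times M_t}$ and $x[j]=0$ for $j<0$. We abbreviate this as $y=h*x+z$. The noise entries and the

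$$d=M_tM_r(\nu+1)$$

entries of $h=(H_0,\dots,H_\nu)$ are independent $\mathcal{CN}(0,1)$ variables. Only the receiver knows $h$. The power constraint is $\mathbb E\|x\|^2\le\rho T$, where $\rho\ge1$ is the SNR. Throughout, $\|\cdot\|$ is the Euclidean norm of all entries or coefficients. The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ do not depend on $\rho$.

A code carries independent uniform messages $m_1,\dots,m_K$, in decreasing order of priority. Message $m_k$ takes $W_k\ge2$ values and is decoded wrongly with probability $P_k$. For a family of codes indexed by $\rho$, put

$$r_k=\lim_{\rho\to\infty}\frac{\log W_k}{T\log\rho},\qquad D_k=-\lim_{\rho\to\infty}\frac{\log P_k}{\log\rho},\qquad R_k=r_1+\dots+r_k .$$

**Theorem.** Fix integers $T_s>\nu\ge0$ and put $\kappa=T_s/(T_s-\nu)$. Let $r_1,\dots,r_K\ge0$ satisfy $\kappa R_K\le1$.

**(a)** There is a family of codes of fixed block length, with multiplexing gains $r_1,\dots,r_K$, such that

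$$P_k\lesssim\rho^{-d(1-\kappa R_k)}\quad\text{for every }k.$$

**(b)** Every family of fixed block length with these multiplexing gains satisfies

$$P_1+\dots+P_k\ge\rho^{-d(1-R_k)-o(1)}\quad\text{for every }k.$$

Take $K=2$ and adopt the convention $D_H\ge D_L$ of [1]. The theorem then gives

$$d(1-\kappa r_H)\le D_H\le d(1-r_H),$$
$$d\bigl(1-\kappa(r_H+r_L)\bigr)\le D_L\le d(1-r_H-r_L),$$

with both lower bounds achieved by the same code. This is the main theorem of [1]. The factor printed there is $(\nu+1)M_t$, which equals $d$ when $M_r=1$. For SIMO channels it should be read as $(\nu+1)M_r$, as in [2].

### Previous results

Zheng and Tse [3] introduced the tradeoff, and Grokop and Tse [4] studied it for one message on the scalar ISI channel. Diggavi and Tse [5] proved successive refinability for flat fading ($\nu=0$). Dusad and Diggavi proved it for SISO and SIMO ISI channels in [2], and for MISO ISI channels in [1]. I know of no simpler proof of the full theorem than theirs.

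Their proof passes to the frequency domain, proves a Vandermonde lemma about the channel's frequency response, and discards $\nu$ frequencies chosen according to the channel. It then splits off an outage event and bounds pairwise error probabilities. The MISO case needs four further lemmas, an eigenvalue rearrangement inequality, and the division-algebra codes of Elia et al. [6]. Its stated block length is $M_tT_s^2$.

### What is new

The contribution is the proof in Section 2. It covers every channel with intersymbol interference ($\nu\ge1$) and uses none of those tools. The main observation is that the rate loss already allowed by the theorem pays for enough delay to turn all the transmit antennas into one.

As by-products, uncoded symbols suffice for MISO ISI channels, the block length is $(2M_t-1)T_s$, and the error bounds hold up to constant factors, with no limiting argument in a power-allocation exponent.

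The ingredients are known. Delaying antennas by multiples of the channel length is the generalized delay diversity of Gore, Sandhu and Paulraj [7]. Liu, Zhang and Wong [8] use compactness to analyse Toeplitz codes for one message on a flat channel. Our constellation is hierarchical QAM, a form of the superposition coding used in [5].

Section 3 proves the upper bound, which [1] takes from the matched filter bound. The appendix reproves the known flat MISO case, so that the degenerate value $\nu=0$ is also covered. No coding theorem is assumed anywhere.

We will use the following bounds for $\lambda>0$:

$$\min(1,\lambda)^d\lesssim\Pr(\|h\|^2\le\lambda)\le\lambda^d. \tag{1}$$

They hold because $\|h\|^2$ is a sum of $d$ independent unit exponentials, so the probability lies between $(1-e^{-\lambda/d})^d$ and $(1-e^{-\lambda})^d$.

## 2. Proof of (a)

Assume $\nu\ge1$ or $M_t=1$. Put

$$T=(2M_t-1)T_s,\qquad N=(2M_t-1)(T_s-\nu),\qquad L=M_t(\nu+1).$$

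Then $T/N=\kappa$ and $T-(N+L-1)=(M_t-1)(\nu-1)\ge0$.

**Step 1: write the messages as digits.** Let $b_k=\lfloor\frac12\kappa r_k\log_2\rho\rfloor+1$. Form $2N$ real numbers, each from fresh message bits, with binary expansions

$$0.\,\underbrace{*\cdots*}_{b_1\text{ bits of }m_1}\,0\,\underbrace{*\cdots*}_{b_2\text{ bits of }m_2}\,0\ \cdots\ \underbrace{*\cdots*}_{b_K\text{ bits of }m_K}\,0 .$$

Use them as the real and imaginary parts of the coefficients of a polynomial $s(t)$ of degree less than $N$. Then $W_k=4^{Nb_k}\asymp\rho^{Tr_k}$, as required.

Let $\delta_k=2^{-(b_1+\dots+b_k+k)}$ be the place value of the $k$th separating zero. The digits before this zero form a multiple of $2\delta_k$, and those after it form a number in $[0,\delta_k)$. So for any two message tuples,

$$m_k\ne m_k'\quad\Longrightarrow\quad\|s-s'\|^2\ge\delta_k^2\asymp\rho^{-\kappa R_k}. \tag{2}$$

**Step 2: delay the antennas.** Identify a sequence with its generating polynomial. Antenna $q\in\{0,\dots,M_t-1\}$ sends $a\,t^{q(\nu+1)}s(t)$, where $a^2=\rho/(2M_t)$. The total energy is at most $\rho N\le\rho T$.

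Let $h_q(t)$ be the impulse response from antenna $q$. It has degree at most $\nu$ and coefficients in $\mathbb C^{M_r}$. The receiver sees

$$y=a\,gs+z,\qquad\text{where } g(t)=\sum_q t^{q(\nu+1)}h_q(t).$$

The whole product fits in the block, since $\deg(gs)\le N+L-2<T$. The summands of $g$ occupy disjoint ranges of degrees, so $\|g\|=\|h\|$.

**Step 3: use compactness.** There is a constant $c>0$, depending only on $L$, $N$ and $M_r$, such that

$$\|gf\|\ge c\,\|g\|\,\|f\|$$

for all $g\in\mathbb C^{M_r}[t]$ of degree less than $L$ and all $f\in\mathbb C[t]$ of degree less than $N$. Indeed, a product of nonzero polynomials is nonzero. So the continuous function $\|gf\|$ has a positive minimum on the compact set $\|g\|=\|f\|=1$, and the inequality follows by scaling.

Take $f=s-s'$ and use (2). With $\gamma_k=(ac\delta_k)^2$, we obtain for every $h$

$$m_k\ne m_k'\quad\Longrightarrow\quad\|h*x-h*x'\|^2\ge\gamma_k\|h\|^2,\qquad\gamma_k\asymp\rho^{1-\kappa R_k}. \tag{3}$$

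**Step 4: decode.** Choose a codeword $\hat x$ that minimizes $\|y-h*\hat x\|$. Both $h*\hat x$ and $h*x$ lie within $\|z\|$ of $y$, so they lie within $2\|z\|$ of each other. By (3), an error in $m_k$ forces $\gamma_k\|h\|^2\le4\|z\|^2$. Conditioning on $z$ and applying (1) gives

$$P_k\le(4/\gamma_k)^d\,\mathbb E\|z\|^{2d}\lesssim\rho^{-d(1-\kappa R_k)}.\qquad\blacksquare$$

## 3. Proof of (b)

We use a standard change-of-measure argument.

**Lemma.** Let a uniform message with $W\ge2$ values be encoded, possibly at random, as an input $x$ with $\mathbb E\|x\|^2\le E$. Suppose that, for each $h$, the possible values of $h*x$ lie in a complex subspace of dimension $n$. Then every decoder has error probability

$$\gtrsim\min(1,W^{1/n}/E)^d,$$

with a constant depending only on $n$, $\nu$ and $d$.

*Proof.* Define $\tau>0$ by $(1+\tau)^n=2W/3$. Since $W\ge2$, we have $\tau\asymp W^{1/n}$. By (1), it suffices to show that the decoder errs with probability at least $1/10$ for each fixed $h$ with

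$$\|h\|^2\le\frac{\tau}{100(\nu+1)E}.$$

Put $u=h*x$. The triangle and Cauchy–Schwarz inequalities give $\|u\|^2\le(\nu+1)\|h\|^2\|x\|^2$. By Markov's inequality, $\|u\|^2\le\tau/10$ except with probability at most $1/10$.

Condition on the noise component orthogonal to the subspace, so that the observation is $y=u+z$ in $\mathbb C^n$. Let $\varphi$ and $\psi$ be the densities of $\mathcal{CN}(0,I)$ and $\mathcal{CN}(0,(1+\tau)I)$. Cauchy–Schwarz gives $\|y\|^2\le(1+\tau)(\|y-u\|^2+\|u\|^2/\tau)$, and hence

$$\varphi(y-u)\le e^{\|u\|^2/\tau}(1+\tau)^n\,\psi(y).$$

The $W$ decoding regions are disjoint, so their average $\psi$-measure is at most $1/W$. The probability of correct decoding is therefore at most $\frac1{10}+\frac23e^{1/10}<\frac9{10}$. $\square$

Apply the lemma to the message $(m_1,\dots,m_k)$, treating the other messages as encoder randomness. We may take $n=T$, because the input or the output has dimension $T$. Here $E=\rho T$ and $W^{1/T}=\rho^{R_k+o(1)}$. The tuple is decoded wrongly with probability at most $P_1+\dots+P_k$, which proves (b). $\blacksquare$

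**Remark.** The estimate in (a) is sharp for our codes. Reveal $m_1,\dots,m_{k-1}$ to the receiver and subtract their contribution. The remaining input has energy $\lesssim\rho\delta_{k-1}^2$, where $\delta_0=1$. The noiseless outputs $ags$ lie in a space of dimension $N$, and $W_k^{1/N}\asymp\rho^{\kappa r_k}$. The lemma gives $P_k\gtrsim\rho^{-d(1-\kappa R_k)}$. Thus the limits $D_k$ exist, equal $d(1-\kappa R_k)$, and are nonincreasing in $k$.

## Appendix: the MISO channel without interference

It remains to prove (a) for $\nu=0$ and $M_t\ge2$, where $\kappa=1$. This is the flat-fading result of [5], and nothing above depends on it.

The code of Section 2, with $T=N+M_t-1$ and $\kappa$ replaced by $T/N$, already comes arbitrarily close to the required exponents as $N$ grows. To attain them at one fixed block length, we use a cyclotomic lattice of the kind constructed by Kiran and Rajan [9]; see also [6].

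**Claim.** If $n\ge2$ is a power of two, then $\mathbb C^{n\times n}$ contains a free abelian group of rank $2n^2$ whose nonzero elements have $|\det|\ge1$.

*Proof.* Put $\zeta=e^{2\pi i/(4n)}$ and $p=2+i$. Recall that $\zeta$ has degree $2n$ over $\mathbb Q$, and that $5$ has order $n$ modulo $4n$. Hence $\sigma:\zeta\mapsto\zeta^5$ generates $\mathrm{Gal}(\mathbb Q(\zeta)/\mathbb Q(i))$. Also $\mathbb Z[\zeta]/(p)\cong\mathbb F_5[t]/(t^n+2)$ is a field. Indeed, a root $\theta$ of $t^n+2$ satisfies $\theta^{2n}=-1$, so it has order $4n$ and degree $n$ over $\mathbb F_5$.

For $\alpha\in\mathbb Z[\zeta]$, write $[\alpha]=\mathrm{diag}(\alpha,\sigma\alpha,\dots,\sigma^{n-1}\alpha)$. Let $S$ have ones on the superdiagonal, $p$ in the bottom left corner, and zeros elsewhere. Then $S^n=pI$ and $S[\alpha]=[\sigma\alpha]S$. Consider the matrices

$$B=B(\alpha_0,\dots,\alpha_{n-1})=\sum_{j=0}^{n-1}[\alpha_j]S^j,\qquad\alpha_j\in\mathbb Z[\zeta].$$

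Since $\sigma B=SBS^{-1}$, the algebraic integer $\det B$ lies in $\mathbb Z[i]$. It suffices to show that it is nonzero for every nonzero tuple.

If $p\nmid\alpha_0$, then $B$ is triangular modulo $p$ with nonzero diagonal entries, so $\det B\ne0$. If $p\mid\alpha_0$, then $B=B(\alpha_1,\dots,\alpha_{n-1},\alpha_0/p)\,S$. Finitely many such steps lead to the first case, because no nonzero element is divisible by every power of $p$. $\square$

Take $T=n\ge M_t$ to be a power of two. Let $B_1,\dots,B_{2n^2}$ be a basis of this group, and put $\beta=\sum_j\|B_j\|\ge1$. With $A_k=\lfloor\rho^{r_k/(2n)}\rfloor+1$, encode $m_k$ as

$$X_k=A_k^{-1}\sum_je_jB_j,\qquad e_j\in\{0,\dots,A_k-1\}.$$

Then $W_k\asymp\rho^{nr_k}$. These matrices and their differences have norm at most $\beta$. A nonzero difference has $|\det|\ge A_k^{-n}$, so its least singular value is at least $\beta^{1-n}A_k^{-n}$.

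Put $w_0=1$, $w_k=w_{k-1}/(4\beta^nA_k^n)$ and $X=\sum_kw_{k-1}X_k$, so that $\|X\|\le2\beta$. If two message tuples first differ in position $j\le k$, then for every row vector $v$,

$$\|v(X-X')\|\ge\bigl(4\beta w_j-\beta(w_j+\dots+w_K)\bigr)\|v\|\ge2\beta w_k\|v\|.$$

Send the first $M_t$ rows of $\sqrt\rho\,X/(2\beta)$, and take $v$ to be $h$ padded with zeros. This gives (3) with $\gamma_k=\rho w_k^2\asymp\rho^{1-R_k}$, and Step 4 completes the proof. The remark in Section 3 also applies, with $w_{k-1}$ and $n$ in place of $\delta_{k-1}$ and $N$. $\blacksquare$
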